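# On the polynomials that share an invariant density

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Chebyshev polynomials, which generalize the logistic map, all preserve the arcsine density. It is shown that, up to signs and affine changes of variable, they are the only real polynomials that can share an invariant density without sharing an iterate. One of the two polynomials is arbitrary. The other is assumed to be ergodic for the density, to have real critical values, and to satisfy a summability condition, which holds for Collet–Eckmann maps and is vacuous when the critical orbits are finite. It follows that the Lyapunov exponents of the two maps are proportional to the logarithms of their degrees.

---

**The long-run statistics of a chaotic map are summarized by its invariant density. In general this density says little about the map, since very different maps can be built to have the same one. Polynomials leave much less freedom. Even so, the logistic map at its largest parameter belongs to a family, with one member in each degree, whose members all have the same density. In this paper we show that, within a wide class of chaotic polynomials, this family is the only exception. For every other map of the class, the density determines the polynomial up to iteration.**

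---

## I. Introduction

The logistic map $4x(1-x)$ preserves the arcsine density
$$
\frac{1}{\pi\sqrt{x(1-x)}},\qquad 0<x<1. \tag{1}
$$
Poulin and Touchette [1] placed it in the family $SN(x)=\sin^2(N\arcsin\sqrt x)$, which consists of the Chebyshev polynomials in the coordinate $1-2x$. They showed that these maps all preserve (1), that they commute, and that $SN$ has Lyapunov exponent $\ln N$. They also examined numerically the deformations $SN_r=r\,SN/4^{N-1}$, $0\le r\le 4^{N-1}$. Non-integer values of $N$ were later treated in [2,3].

It is natural to ask which other maps can have a density in common. For linear mod one transformations, the coincidences have recently been classified (see [4,5] and the references there), using an explicit formula for the density. No such formula is available for a general polynomial. In complex dynamics, much is known about maps that share their measure of maximal entropy [6–8]. That measure is spread over the whole Julia set, so for a polynomial it is a density on the real line only in the Chebyshev case.

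In this paper we answer the question for real polynomials, under hypotheses on only one of the two maps. We know of no earlier classification of this kind. When a critical orbit is infinite, we recover it from the singularities of the density and apply a theorem of Ghioca, Tucker and Zieve [9]. When the critical orbits are finite, there are too few singularities for this. We then continue the density analytically to infinity, and show by counting ranks that the two maps must commute.

## II. Definition of the class of maps

Unless stated otherwise, polynomial maps are real and have degree at least two. We write $f^n$ for the $n$th iterate, $|A|$ for Lebesgue measure, $B(x,t)=[x-t,x+t]$, and $\mathbb H$ for the upper half-plane. The letter $C$ denotes positive constants.

Fix a polynomial $f$ of degree $d$ and an ergodic $f$-invariant probability measure $\mu=\rho\,dx$ on $\mathbb R$. Its support $X$ is compact, and $h(X)=X$ for every polynomial $h$ that preserves $\mu$. Let $\ell$ be the largest local degree of an iterate of $f$ at a point of $X$ with infinite orbit. It is finite, because an infinite orbit visits each critical point at most once. We assume the following.

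**(A)** The values of $f$ at all its complex critical points are real.

**(B)** If $c\in X$ is a critical point, and the orbit of $v=f(c)$ is infinite and contains no critical point, then
$$
\sum_{k\ge0}|(f^k)'(v)|^{-1/\ell}<\infty .
$$

Condition (A) holds whenever the critical points are real, and in particular for the maps $SN_r$. Condition (B) is the summability condition of Nowicki and van Strien [10]. It holds when these derivatives grow exponentially (the Collet–Eckmann condition), and hence for almost every logistic parameter with an invariant density [11].

*Theorem 1.* Assume (A) and (B), and let $g$ be any real polynomial of degree at least two that preserves $\mu$. Then at least one of the following holds.

(i) $f^m=g^n$ for some $m,n\ge1$.

(ii) After one real affine change of variable, $\rho$ is the density (1), and each of $f,g$ has the form $SN$ or $1-SN$.

We say that $f$ is of *Chebyshev type* if a real affine map conjugates it to some $SN$ or $1-SN$.

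The proof occupies Sections III–VI. It uses standard properties of Julia sets [12], including the fact that a polynomial for which $[0,1]$ is completely invariant is $SN$ or $1-SN$. It also uses four published results.

**(F1)** For a smooth interval map with non-flat critical points, the $\omega$-limit set of almost every point is either a finite union of intervals or a Lebesgue null set [13, Theorem E].

**(F2)** If an orbit of one nonlinear complex polynomial meets an orbit of another in an infinite set, the two have a common iterate [9, Theorem 1.1].

**(F3)** A nonlinear polynomial over a finitely generated subfield of $\mathbb C$ has finitely many preperiodic points in that field. This is Northcott's theorem, extended to such fields by the heights of [14].

**(F4)** Two commuting nonlinear polynomials have a common iterate, unless each is affinely conjugate over $\mathbb C$ to a power or to plus or minus a Chebyshev polynomial [15].

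The set $X$ has positive length and is the $\omega$-limit set of $\mu$-almost every point. We may modify $f$ far from $X$ to obtain a self-map of an interval. Thus (F1) shows that $X$ is a finite union of nondegenerate intervals.

## III. Particularities of the inverse branches

Let $Z$ consist of $\partial X$ and the critical points of $f$ in $X$. Put
$$
V=f(Z),\qquad v_k=f^k(v),\qquad P=\{v_k:\ v\in V,\ k\ge0\}.
$$
A noncritical interior point of $X$ is mapped to an interior point. Since $f(X)=X$, it follows that $\partial X\subset V$.

A *lap of order $n$* is a component $I$ of $X\setminus\bigcup_{i<n}f^{-i}(Z)$. The map $f^n$ sends $I$ diffeomorphically onto an interval with endpoints in $P$. We call the inverse $\psi_I$. The next lemma is the familiar Herglotz property of inverse branches, with a one-sided Koebe estimate.

*Lemma 1.* Let $\psi$ be a real diffeomorphic branch of $f^{-n}$ on $(a,b)$, and let $\epsilon$ be the sign of $\psi'$. Then $\psi$ extends univalently to $(\mathbb C\setminus\mathbb R)\cup(a,b)$ and maps $\mathbb H$ into $\epsilon\mathbb H$. Moreover,
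$$
|\psi'(y)|\le4|\psi'(x)|\qquad\text{for } a<x\le y\le (a+b)/2, \tag{2}
$$
and symmetrically at $b$.

*Proof:* By (A), the critical values of $f^n$ are real, so $\psi$ extends to both half-planes. It is injective because $f^n\circ\psi$ is the identity. It takes no real value off $\mathbb R$ because $f$ is real. The Nevanlinna representation of $\epsilon\psi$ gives
$$
|\psi'(x)|=\alpha+\int_{\mathbb R\setminus(a,b)}\frac{d\nu(t)}{(x-t)^2},\qquad \alpha\ge0,\quad\nu\ge0 .
$$
Now (2) follows from $|y-t|\ge|x-t|/2$. $\Box$

Let $\eta_n$ be the step function equal to $\mu(I)/|I|$ on each lap $I$ of order $n$. The image of $\eta_n\,dx$ under $f^n$ has density
$$
\rho_n=\sum_I\frac{\mu(I)}{|I|}\,|\psi_I'|\,\mathbf 1_{f^n(I)} . \tag{3}
$$

*Lemma 2.* The largest length of a lap of order $n$ tends to zero. Both $\eta_n$ and $\rho_n$ tend to $\rho$ in $L^1$.

*Proof:* If the lengths did not tend to zero, $X\setminus\overline{\bigcup_i f^{-i}(Z)}$ would have a component $U$. The map $f$ sends each such component monotonically into another. Since $\mu(U)>0$, recurrence gives $f^k(U)\subset U$ for some $k\ge1$. All recurrent points of $U$ are then fixed by $f^{2k}$, so there are finitely many. This contradicts $\mu(U)>0$.

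Hence $\eta_n\to\rho$ in $L^1$. Invariance of $\mu$ gives $\|\rho_n-\rho\|_1\le\|\eta_n-\rho\|_1$. $\Box$

## IV. Ergodic properties

In this section $P$ is infinite.

*Theorem 2.* If $P$ is infinite, then $f$ and $g$ have a common iterate.

We derive this from two bounds on $\rho$. Let $V_\infty$ be the set of points of $V$ with infinite orbit, and let $P_0$ be the union of the finite orbits of the remaining points. Call $(v,k)$ *admissible* if $v_0,\dots,v_{k-1}\notin Z$, and in that case put
$$
a_{v,k}=|(f^k)'(v)|^{-1/\ell}.
$$
The symbol $\sum'$ denotes a sum over admissible pairs with $v\in V_\infty$.

Starting from $v\in V_\infty$ and using $\partial X\subset V$, we can go backwards through distinct points of $Z$ until we first meet a critical point. Hence $\ell\ge2$. If the orbit of $v$ avoids $Z$, then (B) applies to that critical point. Otherwise only finitely many pairs $(v,k)$ are admissible. Therefore
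$$
{\sum}'a_{v,k}<\infty .
$$

The first bound is a multimodal form of an estimate of Nowicki [16]; see also [17].

*Lemma 3.* For almost every $x$,
$$
\rho(x)\le\frac{C}{\operatorname{dist}(x,P_0)}+C\,{\sum}'a_{v,k}\,|x-v_k|^{1/\ell-1}, \tag{4}
$$
where the first term is absent if $P_0$ is empty.

*Proof:* Let $m_n$ be the image under $f^n$ of Lebesgue measure on $X$, and put
$$
A_n=\sup\{t^{-1/\ell}m_j(B(v,t)):\ j\le n,\ v\in V_\infty,\ t>0\}.
$$
This number is finite by the definition of $\ell$.

Cut each lap $I$ of order $n\ge1$ at the preimage of the midpoint of $f^n(I)$. Each half-lap has one endpoint $y\in\partial I$. Let $i<n$ be the last time at which $f^i(y)\in Z$. We give the half-lap the *type*
$$
(v,k)=(f^{i+1}(y),\,n-1-i),
$$
which is admissible and satisfies $f^n(y)=v_k$. Let $\sigma^n_{v,k}$ be the part of the density of $m_n$ that comes from half-laps of this type.

Write $t=|x-v_k|$. Then
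$$
\sigma^n_{v,k}(x)\le\frac4t\int_{B(v_k,t)}\sigma^n_{v,k}\le\frac4t\,m_{n-k}\big(B(v,\,4t\,a_{v,k}^{\ell})\big). \tag{5}
$$
The first inequality follows from (2) for the branches $\psi_I$. The second follows from (2) for the branches of $f^{-k}$ from $f^n(I)$ to $f^{n-k}(I)$, whose derivative at $v_k$ has modulus $a_{v,k}^\ell$. In particular,
$$
\sigma^n_{v,k}(x)\le8A_na_{v,k}|x-v_k|^{1/\ell-1}\qquad(v\in V_\infty). \tag{6}
$$
Let $P_K=P_0\cup\{v_k:v\in V,\ k<K\}$. Use (6) for the types with $v\in V_\infty$ and $k\ge K$, and the first inequality of (5) for the others. This gives
$$
\frac{dm_n}{dx}\le\frac{4|X|}{\operatorname{dist}(x,P_K)}+8A_n{\sum_{k\ge K}}'a_{v,k}|x-v_k|^{1/\ell-1}. \tag{7}
$$
We shall integrate this using
$$
\int_{B(q,r)}|x-p|^{1/\ell-1}dx\le C\,r\,(r+|q-p|)^{1/\ell-1}. \tag{8}
$$

We claim that $A_n$ is bounded. Each orbit visits $V_\infty$ finitely often. We can therefore fix $N$ such that the finite set $Q=X\cap f^{-N}(V_\infty)$ is disjoint from $P$. For $q\in Q$, let $e=e(q)\le\ell$ be the local degree of $f^N$ at $q$. For $u\in V_\infty$ and $t>0$,
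$$
X\cap f^{-N}(B(u,t))\subset\bigcup_{q\in Q}B(q,r_q),\qquad r_q=Ct^{1/e(q)} .
$$

Take $K$ so large that, whenever $(v,k)$ is admissible and $k\ge K$, the whole orbit of $v$ avoids $Z$. For such a pair put $\delta=r_q+|q-v_k|$. Then $|(f^N)'(v_k)|\le C\delta^{e-1}$, so
$$
a_{v,k}\,r_q\,\delta^{1/\ell-1}\le C a_{v,k+N}\,r_q\,\delta^{e/\ell-1}\le C a_{v,k+N}\,r_q^{e/\ell}\le C a_{v,k+N}\,t^{1/\ell}.
$$
These constants do not depend on $K$ or $n$.

For $N<j\le n$, integrate (7) for $m_{j-N}$ over the intervals $B(q,r_q)$. Since $Q\cap P_K=\emptyset$, we obtain
$$
m_j(B(u,t))\le\Big(C_K+CA_n{\sum_{k\ge K}}'a_{v,k+N}\Big)t^{1/\ell}
$$
for $t$ below a threshold depending only on $K$. After enlarging $C_K$, this holds for all $t$, because $m_j$ has mass $|X|$. Choose $K$ so that the coefficient of $A_n$ is at most $1/2$. Then $A_n\le\max(A_N,2C_K)$, which proves the claim.

Finally, let $Y=\{\rho>0\}$. The ergodic theorem gives
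$$
|Y|\,\mu(A)\le\liminf_{n\to\infty}\frac1n\sum_{j=1}^nm_j(A)
$$
for every Borel set $A$. Thus (4) follows from (7) with $K=0$. $\Box$

*Lemma 4.* Every point of $X$ with infinite orbit belongs to a nondegenerate interval on which $\rho$ is essentially bounded away from zero.

*Proof:* Integrate (6) over $X$. The total length of the half-laps of order $n$ with $v_k\notin P_K$ then tends to zero as $K\to\infty$, uniformly in $n$. The functions $\eta_n$ are uniformly integrable, so for some $K$ these half-laps carry at most half the mass of $\eta_n$.

Hence there are $p\in P_K$, a side of $p$ (say the right), and $\kappa>0$ with the following property. For infinitely many $n$, the half-laps with $v_k=p$ whose images lie on that side contribute to $\rho_n$ a function $s_n$ of integral at least $\kappa$.

By Lemma 2, there is $\delta>0$ with $\int_p^{p+\delta}\rho_n<\kappa/2$ for all $n$. So $s_n(y)\ge\kappa/(2\operatorname{diam}X)$ at some $y\ge p+\delta$. By (2),
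$$
\rho_n\ge s_n\ge\frac{\kappa}{8\operatorname{diam}X}\qquad\text{on } I_0=(p,p+\delta).
$$
The same bound holds for $\rho$. Since $\mu$ is invariant and $f$ is Lipschitz on $X$, the density is also bounded away from zero on each interval $f^n(I_0)$.

The union $U$ of these intervals has full measure by ergodicity. Each of its components has measure at least $\mu(I_0)$, so there are finitely many, and $X\setminus U$ is finite. Every point of $X\setminus U$ has a preimage in $X$, which must lie outside $U$. Therefore $f$ permutes $X\setminus U$, and all points with infinite orbit lie in $U$. $\Box$

*Proof of Theorem 2:* Put
$$
\Sigma=\{p:\ \limsup_{r\to0}r^{-1/\ell}\mu(B(p,r))>0\}.
$$
A polynomial that preserves $\mu$ is locally Lipschitz, so it maps $\Sigma$ into itself. If $p\notin P$, then (4) and (8) give, for small $r$,
$$
r^{-1/\ell}\mu(B(p,r))\le C_p\,r^{1-1/\ell}+C\,{\sum}'a_{v,k}\Big(\frac r{r+|p-v_k|}\Big)^{1-1/\ell}.
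$$
This tends to zero by dominated convergence. Hence $\Sigma\subset P$.

Choose $c\in X$ with infinite orbit, and $n$ such that $f^n$ has local degree $\ell$ at $c$. By Lemma 4, $p=f^n(c)$ belongs to $\Sigma$. The infinite $f$-orbit of $p$ lies in $\Sigma$, and also in the field generated by $p$ and the coefficients of $f$ and $g$. By (F3), one of its points has an infinite $g$-orbit.

That $g$-orbit lies in $\Sigma\subset P$, and $P$ is a finite union of $f$-orbits. The result follows from (F2). $\Box$

## V. Conjugacy at infinity

From now on $P$ is finite. Let $J_1,\dots,J_s$ be the components of $X\setminus P$. If the image of a lap meets $J_j$, it contains $J_j$. Let $P^*\subset\mathbb R$ be the closure of the union of the orbits of all critical values of $f$, including those that come from outside $X$.

*Lemma 5.* A real primitive $R_j$ of $\rho$ on $J_j$ extends holomorphically to $(\mathbb C\setminus\mathbb R)\cup J_j$, with $\operatorname{Im}R_j>0$ on $\mathbb H$. It can be continued along every path that starts in $\mathbb C\setminus\mathbb R$ and avoids $P^*$.

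*Proof:* On $J_j$, formula (3) expresses $\rho_n$ as the derivative of a positive combination $R_{j,n}$ of the functions $\epsilon_I\psi_I$ of Lemma 1. After adding real constants, $R_{j,n}\to R_j$ on $J_j$.

Each $\psi_I$ is univalent on $(\mathbb C\setminus\mathbb R)\cup J_j$. Its continuation is univalent on each disc of a finite chain that covers the given path and avoids $P^*$. Fix a compact interval $J'\subset J_j$. On compact subsets of these domains, Koebe's distortion theorem gives $|\psi_I'|\le C\min_{J'}|\psi_I'|$, uniformly in $I$ and $n$. Hence
$$
|R_{j,n}'|\le C\int_{J'}\rho_n\le C .
$$
Vitali's theorem gives the extension and the continuation. On $\mathbb H$ the limit has nonnegative imaginary part. It is not constant, so this part is positive. $\Box$

Let $h$ be any polynomial that preserves $\mu$. Choose $x\in J_j$ outside $h(P)$ and outside the critical values of $h$. Near $x$, invariance of $\mu$ says that
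$$
R_j=\text{const}+\sum_\psi\epsilon_\psi\,R_{i(\psi)}\circ\psi . \tag{9}
$$
Here $\psi$ runs over the local inverses of $h$ with $\psi(x)\in X$. The index is determined by $\psi(x)\in J_{i(\psi)}$, the number $\epsilon_\psi$ is the sign of $\psi'(x)$, and the constant is real.

Continue (9) into either half-plane along a path that avoids the critical values of $h$. Since $h$ is real, each $\psi$ stays in one half-plane, where $R_{i(\psi)}$ is holomorphic. So (9) remains valid, even if $h$ does not satisfy (A), and it gives
$$
|\operatorname{Im}R_j(z)|=\sum_\psi|\operatorname{Im}R_{i(\psi)}(\psi(z))| . \tag{10}
$$

This already settles Theorem 1 when $f$ is of Chebyshev type. Take $f=SN$ or $1-SN$. The substitution $x=\sin^2(\pi y/2)$ turns $f$ into a piecewise linear map with full branches, so (1) is its only invariant density. Then $R_1(z)=\pi^{-1}\arcsin(2z-1)$, and $|\operatorname{Im}R_1(z)|=\pi^{-1}\ln|z|+O(1)$.

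Letting $z\to\infty$ in (10) with $h=g$, we find that the sum has $\deg g$ terms. This holds for all but finitely many $x\in[0,1]$. So $[0,1]$ is completely invariant under $g$, which gives (ii).

*For the rest of the proof we suppose that $f$ is not of Chebyshev type and has no common iterate with $g$.* We shall reach a contradiction.

Rescale the real variable so that $f$ has leading coefficient $\pm1$. Böttcher's theorem provides a conjugacy $\phi(z)=z+O(1)$ near infinity, real on the real axis, with $\phi\circ f=\pm\phi^d$. We use the coordinate $w$ defined by $\phi(z)=e^w$, and call $\operatorname{Re}w$ the *level* of $z$. Let $R_j^\pm(w)$ denote $R_j(z)$ on the half-strip where $0<\pm\operatorname{Im}w<\pi$ and $\operatorname{Re}w$ is large.

*Lemma 6.* All the $R_j^\pm$ extend holomorphically to a half-plane $\operatorname{Re}w>T$, with $T>0$.

*Proof:* Near infinity, $P^*$ is contained in finitely many escaping $f$-orbits. Their levels form geometric progressions of ratio $d$, so the gaps between distinct levels tend to infinity. For $p\in P^*$ of large level, let $\Omega_p$ be the annulus of points whose level differs from that of $p$ by less than $1$.

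Continue the functions $R_j$ from $\Omega_p\setminus\mathbb R$ along paths in $\Omega_p\setminus P^*$. Call $p$ *singular* if some branch obtained in this way near $p$ does not extend holomorphically to $p$.

Suppose first that there are finitely many singular points. By the monodromy theorem, $R_j^\pm$ extends to the vertical strip over each distant $\Omega_p$, and to the strips between consecutive levels. These extensions agree on their overlaps, and the lemma follows.

Now let $p$ be singular and of large level. Perturb the path that exhibits this so that it avoids $g(P^*)$, and continue (9) along it with $h=g$. Some term on the right fails to extend to $p$. The corresponding preimage $p'\in g^{-1}(p)$ must lie in $P^*$, by Lemma 5. The level of $g(z)$ is $\deg g$ times that of $z$, plus a constant, plus $o(1)$. Hence $g^{-1}(\Omega_p)\subset\Omega_{p'}$, and $p'$ is singular.

Repeating this step lowers the level until it reaches a fixed bounded range, which contains finitely many points of $P^*$. So all singular points of large level lie on finitely many $g$-orbits. They also lie on finitely many $f$-orbits. By (F2) there are only finitely many of them. $\Box$

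From here on, every estimate in $w$ is meant as $\operatorname{Re}w\to\infty$ in each sector $|\operatorname{Im}w|\le M\operatorname{Re}w$. The implied constant may depend on $M$.

*Lemma 7.* There is $\gamma>0$ such that $(R_j^\pm)'(w)=O(|w|^{-\gamma})$. The function $R_j^+$ is unbounded as $w\to\infty$ along the line $\operatorname{Im}w=\pi/2$.

*Proof:* Let $b_n(j)$ be the number of points of $X\cap f^{-n}(x)$ for $x\in J_j$. This is the number of laps of order $n$ whose image contains $J_j$. Their total measure is at least $\mu(J_j)$, so $b_n(j)\to\infty$ by Lemma 2.

Suppose that $b_n(j)=d^n$ for some $j$ and all $n$. Then all iterated preimages of $J_j$ lie in $X$, and so does the Julia set. The complement of the Julia set is then connected, so it is the basin of infinity. Hence the Julia set equals $X$. Having finitely many components, it is a single interval. This makes $f$ of Chebyshev type, which we have excluded.

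Thus $\max_jb_n(j)<d^n$ for some $n$. This maximum is submultiplicative in $n$, so $b_n(j)\le Cd^{(1-\gamma)n}$ for some $\gamma>0$.

For $h=f^n$, identity (9) becomes
$$
R_j^\pm(w)=\text{const}+\sum_\psi\epsilon_\psi\,R_{i(\psi)}^{\pm\epsilon_\psi}\Big(\frac{w+\pi \mathrm i k_\psi}{d^n}\Big),\qquad\operatorname{Re}w>d^nT. \tag{11}
$$
There are $b_n(j)$ terms, and the $k_\psi$ are integers with $|k_\psi|\le d^n$. Given $w$ in a sector, choose $n$ with $2T\le d^{-n}\operatorname{Re}w<2dT$. The arguments on the right lie in a fixed compact set. Differentiation gives $|(R_j^\pm)'(w)|\le Cd^{-\gamma n}$, which is the first assertion.

Next choose $m$ with $b_m(i)\ge3$ for all $i$, and let $z'$ be a nonreal point of level $2Td^m$. Its preimages under $f^m$ have level $2T$, and their values of $\arg\phi$ are spaced by $2\pi/d^m$. At most two of these values are at distance less than $\pi/d^m$ from $\pi\mathbb Z$. So at least one term of (10), with $h=f^m$, is evaluated in a fixed compact subset of $\mathbb C\setminus\mathbb R$. Therefore $|\operatorname{Im}R_i(z')|\ge\kappa>0$, uniformly in $i$ and $z'$.

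Applying (10) with $h=f^n$, we conclude that
$$
\operatorname{Im}R_j^+(2Td^{m+n}+\pi\mathrm i/2)\ge\kappa\,b_n(j)\longrightarrow\infty .\qquad\Box
$$

## VI. Algebraic properties

We now show that the commutativity of the family $SN$ is forced on $f$ and $g$ as well.

*Theorem 3.* Under the standing assumptions of Section V, $f\circ g=g\circ f$.

The proof treats (9) as a linear system over a ring of translations, in the spirit of work on simultaneous Mahler equations [18].

Let $\mathcal H$ be the space of functions that are holomorphic on some right half-plane and grow at most polynomially in each sector. Two functions are identified if they agree on a smaller half-plane. Call $S\in\mathcal H$ *flat* if $S=O(e^{-\delta\operatorname{Re}w})$ for some $\delta>0$. By Cauchy's estimates, differentiation preserves both $\mathcal H$ and flatness.

For $c\in\mathbb C$, put $\tau_cS(w)=S(w+c)$. The finite sums $q=\sum\alpha_c\tau_c$ form a commutative ring $\mathcal A$. It is an integral domain, as one sees by identifying $\tau_c$ with the entire function $e^{c\xi}$. Let
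$$
\tau=\tau_{2\pi\mathrm i},\qquad\Lambda=\mathbb C[\tau,\tau^{-1}].
$$
Let $\mathcal M$ be the $\Lambda$-module generated by $1$ and the $R_j^\pm$. It lies in $\mathcal H$ by Lemmas 6 and 7. The *rank* of a module is the largest size of a linearly independent family. We write $R=R_1^+$.

*Lemma 8.* If $q\in\mathcal A$ is nonzero, then neither $qR$ nor $qR'$ is flat.

*Proof:* It is enough to treat $qR'$. Let $m\ge0$ be the least integer with $\sum\alpha_cc^m\ne0$. Taylor's formula gives
$$
qR'(w)=\alpha R^{(m+1)}(w)+O\Big(\sup_{|u-w|\le C}|R^{(m+2)}(u)|\Big),\qquad\alpha\ne0 .
$$
Suppose that $qR'$ is flat. If $R^{(m+1)}=O(|w|^{-b})$, Cauchy's estimate in a wider sector gives $R^{(m+2)}=O(|w|^{-b-1})$. The formula above then gives $R^{(m+1)}=O(|w|^{-b-1})$.

So $R^{(m+1)}$ decays faster than every power. Along $\operatorname{Im}w=\pi/2$, the function $R$ is therefore a polynomial plus $o(1)$. The polynomial is constant because $R'\to0$. This contradicts the unboundedness in Lemma 7. $\Box$

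*Lemma 9.* If $S\in\mathcal M$ is flat, then for every $\delta'>0$ there is a nonzero $q\in\mathcal A$ with $qS=O(e^{-\delta'\operatorname{Re}w})$.

*Proof:* The $\mathcal A$-module $\mathcal N$ generated by $\mathcal M$ has finite rank. Let $\mathcal N_\delta$ be the submodule of its elements that are $O(e^{-\delta\operatorname{Re}w})$.

Put $\Delta S(w)=S(dw)$. Since $\Delta$ is injective and $\Delta\tau_c=\tau_{c/d}\Delta$, it preserves linear independence over $\mathcal A$. By (11) with $n=1$, it maps $\mathcal N$ into itself. Thus
$$
\Delta\mathcal N_\delta\subset\mathcal N_{d\delta}\subset\mathcal N_\delta ,
$$
and the modules $\mathcal N_{d^n\delta}$ all have the same rank. Hence, for each $n$, every element of $\mathcal N_\delta$ is sent into $\mathcal N_{d^n\delta}$ by some nonzero $q$. $\Box$

Let $h$ be a polynomial of degree $D$ and leading coefficient $b$ that preserves $\mu$. Choose a value of $\ln b$. In the coordinate $w$, one inverse branch of $h$ is
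$$
\chi_h(w)=L_h(w)+\theta_h(e^{-w/D}),\qquad L_h(w)=\frac{w-\ln b}{D}, \tag{12}
$$
where $\theta_h$ is holomorphic near $0$ and $\theta_h(0)=0$. The other branches are $\chi_h(w+2\pi\mathrm ik)$, $k\in\mathbb Z$. For $S\in\mathcal H$, the difference $S\circ\chi_h-S\circ L_h$ is flat.

*Lemma 10.* The $\Lambda$-module $\mathcal M_h$ generated by $\{S\circ\chi_h:S\in\mathcal M\}$ contains $\mathcal M$. Each of its elements is sent into $\mathcal M$ by some nonzero $q\in\Lambda$.

*Proof:* The inclusion is identity (9), continued to infinity through each half-plane. By (12),
$$
(\tau S)\circ\chi_h=\tau^D(S\circ\chi_h).
$$
So every $\Lambda$-linear relation in $\mathcal M$ yields one among the compositions with $\chi_h$. The rank of $\mathcal M_h$ is therefore at most that of its submodule $\mathcal M$, and the quotient is a torsion module. $\Box$

*Proof of Theorem 3:* The polynomials $F=f\circ g$ and $G=g\circ f$ preserve $\mu$ and have the same degree $D$. We first show that their leading coefficients $b_F$ and $b_G$ are equal.

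Let $\mathbb K$ be the field of fractions of $\mathcal A$, and let $\mathbb K_0=\mathbb C(\tau)$. In the vector space
$$
\mathbb K\otimes_{\mathcal A}\big(\mathcal H/\{\text{flat functions}\}\big),
$$
let $E$ be the $\mathbb K_0$-span of the image of $\mathcal M$. It has finite dimension over $\mathbb K_0$, and it is nonzero by Lemma 8.

For $h=F$ or $G$, composition with $L_h$ induces a map $U_h$ of the ambient space, with $U_h\tau_c=\tau_{Dc}U_h$. By Lemma 10,
$$
\operatorname{span}_{\mathbb K_0}U_FE=E=\operatorname{span}_{\mathbb K_0}U_GE . \tag{13}
$$
Since $U_G=\tau_cU_F$ with $c=\ln b_F-\ln b_G$, we obtain $\tau_cE=E$. By the Cayley–Hamilton theorem, $\tau_c$ is algebraic over $\mathbb K_0$. The translations $\tau_{mc+2\pi\mathrm in}$, $m,n\in\mathbb Z$, are then linearly dependent, so $c\in2\pi\mathrm i\,\mathbb Q$. As $b_F/b_G$ is real, it equals $\pm1$.

Suppose that it equals $-1$, and choose the logarithms so that $c=\pi\mathrm i$. If $f$ and $g$ both had odd degree, $b_F$ and $b_G$ would have the same sign. So $D$ is even. Now $E$ is a vector space over the quadratic extension $\mathbb K_1=\mathbb C(\tau_{\pi\mathrm i})$ of $\mathbb K_0$, and
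$$
U_F\tau_{\pi\mathrm i}=\tau^{D/2}U_F .
$$
By (13), the images under $U_F$ of a $\mathbb K_1$-basis of $E$ span $E$ over $\mathbb K_0$. Such a basis has only $\frac12\dim_{\mathbb K_0}E$ elements, which is impossible. Thus $b_F=b_G$, and we may take $L_F=L_G=L$.

Suppose now that $F\ne G$. Then $\theta_F\neq\theta_G$, so (12) gives
$$
\chi_G-\chi_F=\alpha e^{-\beta w}(1+\text{flat}),\qquad\alpha\ne0,\quad\beta>0 .
$$
It follows that
$$
W:=R\circ\chi_G-R\circ\chi_F=\alpha e^{-\beta w}\,(R'\circ L+\text{flat}).
$$
In particular $W$ is flat. By Lemma 10, a nonzero element of $\Lambda$ sends $W$ into $\mathcal M$. By Lemma 9, there is then a nonzero $q=\sum\alpha_c\tau_c$ with $qW=O(e^{-2\beta\operatorname{Re}w})$. Multiplying by $e^{\beta w}$ and composing with $L^{-1}$, we find that
$$
\Big(\sum_c\alpha_ce^{-\beta c}\,\tau_{c/D}\Big)R'
$$
is flat. The operator in parentheses is nonzero, which contradicts Lemma 8. Hence $F=G$. $\Box$

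*Proof of Theorem 1:* Theorem 2 covers infinite $P$, and Section V covers maps of Chebyshev type. In the remaining case, suppose that (i) fails. Then $f$ and $g$ commute by Theorem 3. By (F4), $f$ is affinely conjugate over $\mathbb C$ to a power or to plus or minus a Chebyshev polynomial.

In the first case the non-atomic invariant measure $\mu$ would be carried by a circle, which meets $\mathbb R$ in a finite set. In the second, the filled Julia set is a segment containing $X$. The conjugacy is then real, and $f$ is of Chebyshev type. Both cases are excluded. $\Box$

The formula $\lambda=\ln N$ of [1] now extends as follows. Write $\lambda(h)=\int\ln|h'|\,d\mu$.

*Corollary.* Under the hypotheses of Theorem 1,
$$
\frac{\lambda(g)}{\ln\deg g}=\frac{\lambda(f)}{\ln\deg f}.
$$
If $\ln\deg g/\ln\deg f$ is irrational, then (ii) holds. If $f=SN_r$ with $N\ge2$ and $0<r<4^{N-1}$, then (i) holds.

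*Proof:* In case (i), the chain rule and invariance give $m\lambda(f)=n\lambda(g)$, while $m\ln\deg f=n\ln\deg g$. In case (ii) both ratios equal $1$, by the piecewise linear conjugacy. This proves the first two statements.

The critical values of a map of Chebyshev type are endpoints of its filled Julia set. The map $SN_r$ has the critical value $r/4^{N-1}$ in the interior of the invariant interval $[0,1]$, so it is not of that type. $\Box$

## VII. Final remarks

Both alternatives of Theorem 1 occur. All the maps in (ii) preserve the density (1). In case (i), $g$ commutes with $f^m$, so it carries $\mu$ to an absolutely continuous invariant probability of $f^m$. Thus, when $\mu$ is the only such measure for each iterate of $f$, the theorem describes exactly the nonlinear polynomials that preserve $\mu$.

The restriction to polynomials matters. Piecewise linear maps with different non-integer slopes can share a density [4,5]. Also, every real finite Blaschke product fixing $0$ preserves arc length on the unit circle, and so projects to a rational interval map that preserves the arcsine law.

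We have not shown that (A) and (B) can be dropped. Condition (B) was used only in Section IV, to separate the postcritical points from the other points at which $\rho$ is large. Whether Theorem 1 holds for every real polynomial with an invariant density remains open.
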